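\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\def\re{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimizing electroweak monopoles]{Minimizing solutions of the electroweak equations with a magnetic charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the static Weinberg--Salam equations on $\re^3-\{0\}$ with a magnetic charge $n$ at the origin. The energy has a divergent part which depends only on $n$, and we study the minimizers of what remains. We show that if the Higgs mass is at least the $Z$ mass, as it is in nature, then for every Weinberg angle the Cho--Maison monopole is the unique minimizer of charge $2$, up to gauge. No symmetry is assumed. In particular this monopole is stable, which had only been checked numerically for the first four angular momenta. We also show that minimizers exist for every charge, that they are non-Abelian if $|n|\geq2$, and that they are not spherically symmetric if $|n|\geq3$. This gives the stable monopoles of higher charge conjectured by Gervalle and Volkov.
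\end{abstract}

\maketitle

\section{Introduction}

Let $X=\re^3-\{0\}$, $r=|x|$, $\nu=x/r$, and let $S_r$ be the sphere of radius $r$ around the origin. Let $V_n\to X$ be the Hermitian bundle of rank $2$ which has degree $n$ on these spheres. A {\it configuration of charge $n$} is a pair $(D,\Phi)$, where $D$ is a smooth unitary connection on $V_n$ and $\Phi$ is a smooth section, the Higgs field. We write the curvature $R_D$ as
$$2i*R_D=B\,{\rm Id}+G .$$
Here $B$ is a real vector field, with flux $2\pi n$ through each $S_r$. The components of $G$ are traceless Hermitian endomorphisms, for which we use the product $\langle P,Q\rangle=\frac12\tr PQ$. The static energy density of the bosonic electroweak theory is
$$\varepsilon(D,\Phi)=\frac{|B|^2}{2g'^2}+\frac{|G|^2}{2g^2}+|D\Phi|^2+\frac{\beta}{8}(|\Phi|^2-1)^2 .$$
We use the units of \cite{GV}. The constants $g,g'>0$ are the cosine and the sine of the Weinberg angle, so $g^2+g'^2=1$. The constant $\beta=m_H^2/m_Z^2>0$ is given by the masses of the Higgs and $Z$ bosons, and the mass of the $W$ boson is $m=g/\sqrt2$. The physical values are $g'^2\approx0.23$ and $\beta\approx1.88$.

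The charge forces a divergence of the energy at the origin, which we subtract. Let $\epsilon_n=0$ for $n$ even and $\epsilon_n=1$ for $n$ odd, and define
\begin{equation}\label{E}
E(D,\Phi)=\int_0^\infty\left(\int_{S_r}\varepsilon(D,\Phi)-\frac{\pi}{2r^2}\Big(\frac{n^2}{g'^2}+\frac{\epsilon_n}{g^2}\Big)\right)dr .
\end{equation}
We will see in Section 2 that the integrand is non-negative. The subtracted term does not depend on the configuration, so the Euler--Lagrange equations of $E$ are the static, purely magnetic, electroweak equations.

\begin{Definition}
A {\rm minimizer of charge $n$} is a configuration which realizes the infimum of $E$ over all configurations of charge $n$. A solution is {\rm stable} if the second variation of the energy is non-negative for all variations with compact support in $X$.
\end{Definition}

Minimizers are clearly stable solutions. The simplest solutions are the Dirac monopoles. Let $\cO(k)$ be the line bundle of degree $k$ with the homogeneous connection pulled back from $S^2$. Then one takes $V_n=\cO(0)\oplus\cO(n)$ and a parallel unit section $\Phi$ of $\cO(0)$. For $|n|\leq1$ this configuration has $E=0$, so it is a minimizer. For $|n|\geq2$ it is unstable, as shown by R. Gervalle and M. Volkov \cite{GV}.

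Our main interest is in the charge $n=2$ (the case $n=-2$ follows by conjugation). Here Y. M. Cho and D. Maison \cite{CM} found a spherically symmetric non-Abelian solution, the electroweak analogue of the 't~Hooft--Polyakov monopole. It is built from two functions $w(r)$ and $h(r)=|\Phi|$ which solve
\begin{equation}\label{ode}
w''=\Big(\frac{w^2-1}{r^2}+m^2h^2\Big)w,\qquad (r^2h')'=\Big(\frac{w^2}{2}+\frac{\beta}{4}r^2(h^2-1)\Big)h ,
\end{equation}
and its energy is
\begin{equation}\label{I}
I(w,h)=4\pi\int_0^\infty\Big(\frac{w'^2}{g^2}+\frac{(1-w^2)^2}{2g^2r^2}+r^2h'^2+\frac{w^2h^2}{2}+\frac{\beta r^2}{8}(h^2-1)^2\Big)dr .
\end{equation}
We recall the construction in Section 3.

\begin{Definition}
A {\rm Cho--Maison monopole} is the configuration given by a solution of (\ref{ode}) on $(0,\infty)$ with $w>0$, $h>0$ and $I(w,h)<\infty$.
\end{Definition}

Existence was proved by Y. Yang \cite{Yang}. The usual topological argument for the stability of monopoles does not apply to a Higgs doublet. Gervalle and Volkov \cite{GV} pointed out that no argument was known to ensure that the Cho--Maison monopole minimizes the energy outside the spherically symmetric class. They separated variables in the linearized equations and checked numerically, for the physical parameters, that there are no negative modes of angular momentum $j=0,1,2,3$. As far as we know this is the best previous result, and it is the one used in recent work such as \cite{MS}. We will prove:

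\begin{Theorem}\label{main}
Let $\beta\geq1$ and $0<g<1$, and let $(w,h)$ define a Cho--Maison monopole. Then every configuration of charge $2$ satisfies
\begin{equation}\label{deficit}
E(D,\Phi)\geq I(w,h)+\frac1{14}\int_X\frac{(|\Phi|-h)^2}{r^2}+\frac{\beta-1}{8}\int_X(|\Phi|^2-h^2)^2 .
\end{equation}
Moreover $E(D,\Phi)=I(w,h)$ if and only if $(D,\Phi)$ is gauge equivalent to this monopole.
\end{Theorem}

Therefore we have

\begin{Corollary}\label{cor}
If $m_H\geq m_Z$, and in particular for the physical parameters, there is exactly one Cho--Maison monopole. It is the unique minimizer of charge $2$ up to gauge, and it is stable in every angular momentum.
\end{Corollary}

We do not know whether the Cho--Maison monopole is a minimizer when $\beta<1$.

The plan of the proof resembles the work of J. Petean and J. M. Ruiz \cite{PR} on the Yamabe equation on a product $M\times\re^k$, with $M$ closed. They show that $M$ enters the stability problem for the symmetric solution only through its first eigenvalue. What is left is a radial problem, which they decide with a positive solution of an ordinary differential equation and a comparison of logarithmic derivatives. We work on $X=S^2\times(0,\infty)$, with the energy itself instead of its second variation. On the spheres we use the sharp first eigenvalue estimate given by the Bochner--Kodaira identity. We apply it to a fraction $1-s^2$ of $|D\Phi|^2$, where
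$$s=-\frac{w'}{mhw},$$
and we use the remaining fraction to complete a square with the curvature, in the manner of Bogomolny \cite{Bog}. This leaves a functional of $|\Phi|$ along rays, for which $h$ is a positive critical point. In Section 3 we prove two comparison estimates for $w'/w$, and in Section 4 we deduce from them that $h$ is the minimum. The value $\beta=1$ is also the one at which Ambj\o rn and Olesen \cite{AO} found first order equations for planar electroweak vortices.

For $|n|>2$ it was conjectured in \cite{GV} that there are stable non-Abelian monopoles, which are not rotationally invariant. Axially symmetric solutions were later computed numerically in \cite{GV2}. Call a configuration {\it non-Abelian} if $V_n$ has no $D$-parallel line subbundle. Call it {\it spherically symmetric} if it is invariant under a lift of the rotations to an action of $SU(2)$ on $V_n$. With the energy (\ref{E}) the conjectured solutions can be found by the direct method, as we show in Section 2:

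\begin{Theorem}\label{all}
For all $\beta>0$, $0<g<1$ and $n\in\mathbb Z$ there is a minimizer of charge $n$, and its energy $E$ is finite. Every minimizer is non-Abelian if $|n|\geq2$, and no minimizer is spherically symmetric if $|n|\geq3$.
\end{Theorem}

\section{Energy of configurations of charge $n$}

In this section we discuss the estimates on the spheres $S_r$ and prove Theorem \ref{all}. We denote by $(e_1,e_2,\nu)$ a positive orthonormal frame and write $D_j=D_{e_j}$. A subscript $\nu$ denotes the radial component, and $\nabla_T$ is the gradient along $S_r$. Hermitian products are linear in the first variable. The following is the Bochner--Kodaira identity:

\begin{Lemma}\label{BK}
Let $\Phi$ be a section of a Hermitian bundle over $X$ with a unitary connection $D$, and let $\alpha=\im\langle D\Phi,\Phi\rangle$. Then
\begin{equation}\label{bk}
|D_1\Phi|^2+|D_2\Phi|^2=|D_1\Phi+iD_2\Phi|^2+\langle iR_D(e_1,e_2)\Phi,\Phi\rangle+d\alpha(e_1,e_2).
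\end{equation}
In particular
\begin{equation}\label{eigen}
\Big|\int_{S_r}\langle iR_D(e_1,e_2)\Phi,\Phi\rangle\Big|\leq\int_{S_r}\big(|D_1\Phi|^2+|D_2\Phi|^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $J=2\im\langle D_2\Phi,D_1\Phi\rangle$. Then $|D_1\Phi+iD_2\Phi|^2=|D_1\Phi|^2+|D_2\Phi|^2-J$ and $d\alpha(e_1,e_2)=J-\langle iR_D(e_1,e_2)\Phi,\Phi\rangle$. This gives (\ref{bk}). Since $|J|\leq|D_1\Phi|^2+|D_2\Phi|^2$, Stokes' theorem gives (\ref{eigen}).
\end{proof}

The next lemma is a simple case of the Atiyah--Bott bound \cite{AB}.

\begin{Lemma}\label{pos}
For every configuration of charge $n$ one has $\int_{S_r}B_\nu^2\geq\pi n^2/r^2$ and $\int_{S_r}|G_\nu|^2\geq\pi\epsilon_n/r^2$. So the integrand of (\ref{E}) is non-negative.
\end{Lemma}

\begin{proof}
The first bound follows from $\int_{S_r}B_\nu=2\pi n$ and the Cauchy--Schwarz inequality. Let $n$ be odd. The connection makes $V_n|_{S_r}$ a holomorphic bundle, which splits by Grothendieck's theorem. So it has a holomorphic line subbundle of degree $d\geq(n+1)/2$. Curvature decreases in holomorphic subbundles, and therefore
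$$2\pi d\leq\frac12\int_{S_r}(B_\nu+|G_\nu|).$$
Hence $\int_{S_r}|G_\nu|\geq2\pi$, and the second bound follows.
\end{proof}

Suppose that $E(D,\Phi)<\infty$ and let $\rho=|\Phi|$. By the lemma $D\Phi$ and $\rho^2-1$ are in $L^2(X)$, and $R_D$ is in $L^2(\{r>1\})$. If $n$ is even then $G\in L^2(X)$. Both $|\rho-1|$ and $(\rho-1)^2$ are bounded by $|\rho^2-1|$, and $|\nabla\rho|\leq|D\Phi|$. A point is removable for $H^1$, so $\rho-1\in H^1(\re^3)$. Using Hardy's inequality we get
\begin{equation}\label{spaces}
\rho-1\in L^2\cap L^4,\qquad (\rho-1)/r\in L^2 .
\end{equation}

\begin{Lemma}\label{irr}
A configuration with $E<\infty$ is non-Abelian if $|n|\geq2$. It is not spherically symmetric if $|n|\geq3$.
\end{Lemma}

\begin{proof}
Suppose that $V_n=L_1\oplus L_2$ is an orthogonal parallel splitting and write $\Phi=\Phi_1+\Phi_2$. Since $\nabla|\Phi_j|\in L^2$, Hardy's inequality gives constants $c_j\geq0$ with $(|\Phi_j|-c_j)/r\in L^2$. They are not both zero, by (\ref{spaces}) and because $1/r\notin L^2$. Say $c_1>0$, and let $\varphi=\sqrt2\,\Phi_1/(c_1^2+|\Phi_1|^2)^{1/2}$. Then $|D\varphi|\leq C|D\Phi|$ and $|1-|\varphi|^2|\leq C\,||\Phi_1|-c_1|$. Applying (\ref{eigen}) to the section $\varphi$ of $L_1$ we obtain
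$$|\deg L_1|\leq C\int_{S_r}\Big(|D\Phi|^2+|R_D|\,\big||\Phi_1|-c_1\big|\Big).$$
The right hand side is integrable on $(1,\infty)$ for the measure $dr/r$. So $\deg L_1=0$ and $\deg L_2=n$. Then $\int_{S_r}|G_\nu|\geq2\pi|n|$, and the integrand of (\ref{E}) is at least $\pi(n^2-\epsilon_n)/(2g^2r^2)$. This is not integrable at $0$ if $|n|\geq2$.

Now suppose that the configuration is spherically symmetric and $|n|\geq3$. The circle in $SU(2)$ which fixes a ray acts on the tangent planes of the spheres with weight $2$. It acts on the fibers of $V_n$ over the ray with two weights whose sum is $n$. Since $\Phi\not\equiv0$ is invariant, these weights are $0$ and $n$. The weight spaces give an invariant splitting $V_n=L_1\oplus L_2$. The second fundamental form of $L_1$ is an invariant section of $T^*X\otimes{\rm Hom}(L_1,L_2)$, a bundle with weights $n$ and $n\pm2$. None of these is zero, so the form vanishes and $L_1$ is parallel. This contradicts the first part.
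\end{proof}

We write $E_{[a,b]}$ for the integral (\ref{E}) taken over $a\leq r\leq b$. We will use Uhlenbeck's compactness theorem \cite{Uhl} in the following form (see \cite[Theorem A$'$]{Weh}). If a sequence of $H^1_{loc}$ unitary connections on $V_n$ has curvature bounded in $L^2$ on each shell $\{a\leq r\leq b\}$, then after $H^2_{loc}$ gauge transformations a subsequence converges weakly in $H^1$ on each shell.

\begin{Proposition}\label{exist}
The infimum of $E$ over the configurations of charge $n$ is finite and it is achieved.
\end{Proposition}

\begin{proof}
Bundles of rank $2$ over $X$ are classified by their degree. So $V_n$ is isomorphic to $\cO(k)\oplus\cO(l)$ with $k+l=n$ and $|k-l|=\epsilon_n$. Take this connection and $\Phi=0$ for $r<1$, take the Dirac monopole for $r>2$, and interpolate. This configuration has $E<\infty$.

We minimize over the larger class of pairs $(D,\Phi)$ in $H^1_{loc}$. By density $E_{[a,b]}\geq0$ in this class, so $E=\sup E_{[a,b]}$. Along a minimizing sequence the curvature is bounded in $L^2$ on each shell, and we can assume that the connections converge weakly in $H^1_{loc}$. The Higgs fields are bounded in $L^4_{loc}$ and their covariant derivatives are bounded in $L^2$. So they are bounded in $H^1_{loc}$, and we can assume that they also converge weakly. Both sequences converge strongly in $L^4_{loc}$. Hence the curvatures and the covariant derivatives converge weakly in $L^2_{loc}$, and the limit satisfies $E_{[a,b]}\leq\inf E$ for all $a,b$. It is therefore a minimizer, and a weak solution of the equations.

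Near any point we can choose a gauge in which $D=d+A$ and $d^*A=0$, by \cite{Uhl}. In this gauge $U=(A,\Phi)$ solves a system $\Delta U=Q(U,\nabla U)$, where $Q$ is a polynomial with $|Q|\leq C(|U||\nabla U|+|U|^3+|U|)$. Starting from $U\in H^1$ we get locally $U\in W^{2,3/2}$, then $U\in W^{2,q}$ for all $q<3$, and then $U\in C^\infty$ by iteration. The transition functions between these gauges relate smooth connection forms, so they are smooth. The smooth bundle they define has degree $n$, since the flux of $B$ is gauge invariant.
\end{proof}

Theorem \ref{all} follows from Proposition \ref{exist} and Lemma \ref{irr}.

\section{The Cho--Maison monopole}

From now on $n=2$ and $\beta\geq1$. We first decompose an arbitrary configuration along its Higgs field. On the set where $\rho=|\Phi|>0$ let
$$\sigma=\Phi/\rho,\qquad L=\sigma^\perp,\qquad N=2\sigma\sigma^*-{\rm Id},$$
so that $|N|=1$. Write
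$$D\sigma=iz\,\sigma+\omega,\qquad G=-F\,N+K .$$
Here $z$ is a real $1$-form, $\omega$ is a $1$-form with values in $L$, $F$ is a real vector field, and the components of $K$ are orthogonal to $N$. The connection $D$ is determined by $z$, $\omega$ and the induced connection $\nabla^L$ on $L$. Since $DN=2(\omega\sigma^*+\sigma\omega^*)$ we have
\begin{equation}\label{split}
|D\Phi|^2=|\nabla\rho|^2+\rho^2|z|^2+\tfrac14\rho^2|DN|^2,\qquad |G|^2=|F|^2+|K|^2 .
\end{equation}
Also $2i*R_D\,\sigma=(B-F)\sigma+K\sigma$. Therefore
\begin{equation}\label{curv}
\langle iR_D(e_1,e_2)\Phi,\Phi\rangle=\tfrac12\rho^2(B_\nu-F_\nu),\qquad K\sigma=2i*d^{\nabla^L}\omega\ \ \text{if } z=0 .
\end{equation}

In the Cho--Maison ansatz $L$ is the pull-back of $TS^2$ by $\nu:X\to S^2$, with the complex structure $ie_1=e_2$ and the Levi-Civita connection, and
$$\Phi=h(r)\sigma,\qquad z=0,\qquad \omega=\tfrac12w(r)\,d\nu .$$
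This is the ansatz of \cite[Section III]{GV} written without coordinates. Let $p=-w'/w$. We have
\begin{equation}\label{cm1}
z=0,\qquad \omega(\nu)=0,\qquad \omega(e_1)+i\omega(e_2)=0 .
\end{equation}
Moreover $|\omega|^2=w^2/(2r^2)$ and $d^{\nabla^L}\omega=-p\,dr\wedge\omega=ip*\omega$. The trace of $R_D$ is the curvature of $L$, and the $2$-form $\langle R_D\sigma,\sigma\rangle$ has no $dr$ component because $\omega(\nu)=0$. So from (\ref{bk}) and (\ref{curv}) we get
\begin{equation}\label{cm2}
B=\frac{\nu}{r^2},\qquad F=\frac{1-w^2}{r^2}\,\nu,\qquad K=-p\,DN .
\end{equation}
By (\ref{split}) the energy of this configuration is $I(w,h)$.

For completeness we recall why a Cho--Maison monopole exists. Replacing $(w,h)$ by $(\min(|w|,1),\min(|h|,1))$ does not increase $I$. So $I$ has a minimizing sequence which is bounded in $H^1_{loc}(0,\infty)$, and a weak limit is a non-negative minimizer. It solves (\ref{ode}). Neither function vanishes identically, since $I<\infty$, and so both are positive.

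In the rest of the paper $(w,h)$ is any positive solution of (\ref{ode}) with $I(w,h)<\infty$.

\begin{Lemma}\label{mono}
We have $w<1$, $h<1$, $w'<0$ and $0\leq rh'\leq h/2$. Moreover $w(0+)=1$ and $w'(0+)=0$.
\end{Lemma}

\begin{proof}
From $I<\infty$ we see that $w(0+)=1$, and that $h\to1$ and $w\to0$ at infinity. By (\ref{ode}) $w$ has no local maximum with $w\geq1$, so $w<1$. Near $0$ the function $r^2h'$ is strictly increasing. Its limit at $0$ is zero because $\int r^2h'^2dr<\infty$, so $h'>0$ near $0$. Since $h$ has no local maximum with $h\geq1$, we get $h<1$.

Let $\delta=\sup_{a\leq b}\,(h(a)^2-h(b)^2)\in[0,1]$. We claim that
\begin{equation}\label{osc}
w(b)^2-w(a)^2\leq m^2b^2\delta\qquad\text{if } a<b .
\end{equation}
We can assume that $w(a)<w(b)$. Let $t_1<b$ be a point where $w$ attains its minimum on $(0,b]$, and let $t_2>t_1$ be a point where it attains its maximum on $[t_1,\infty)$. Then $w''(t_1)\geq0\geq w''(t_2)$, which means that
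$$1-w(t_1)^2\leq m^2t_1^2h(t_1)^2,\qquad 1-w(t_2)^2\geq m^2t_2^2h(t_2)^2\geq m^2t_1^2h(t_2)^2 .$$
Subtracting we get $w(t_2)^2-w(t_1)^2\leq m^2t_1^2\delta$, and (\ref{osc}) follows.

Suppose now that $a<b$ and $h(a)>h(b)$. Let $t_3<b$ be a point where $h$ attains its maximum on $(0,b]$, and let $t_4>t_3$ be a point where it attains its minimum on $[t_3,\infty)$. The second equation of (\ref{ode}) at these two points, together with (\ref{osc}), gives
\begin{align*}
\frac\beta2\big(h(a)^2-h(b)^2\big)&\leq\frac\beta2\big(h(t_3)^2-h(t_4)^2\big)\leq\frac{w(t_4)^2}{t_4^2}-\frac{w(t_3)^2}{t_3^2}\\
&\leq\frac{w(t_4)^2-w(t_3)^2}{t_4^2}\leq m^2\delta .
\end{align*}
So $\beta\delta\leq g^2\delta$. Since $g^2<1\leq\beta$ we have $\delta=0$. Hence $h'\geq0$, and $w'\leq0$ by (\ref{osc}). At a zero of $w'$ we would have $w'''=2w\,((1-w^2)/r^3+m^2hh')>0$, which is impossible at a maximum of $w'$. So $w'<0$. Integrating $(r^2h')'\leq h/2$ gives $rh'\leq h/2$.

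Finally, $w'-\int_0^rm^2h^2w$ is negative and has derivative $-w(1-w^2)/r^2<0$. So it has a finite limit at $0$, and $(1-w^2)/r^2$ is integrable near $0$. This forces $w'(0+)=0$.
\end{proof}

The function $p=-w'/w>0$ solves the Riccati equation
\begin{equation}\label{ric}
p'=p^2-m^2h^2+\frac{1-w^2}{r^2}.
\end{equation}
We need two comparison estimates for it.

\begin{Lemma}\label{comp}
For all $r>0$ we have $p<mh$ and $rp'\leq p$.
\end{Lemma}

\begin{proof}
Let $\mu=w\exp(-m\int_0^rh)$, $\psi=\mu\,(p-mh)$ and $P=1-w^2-mr^2h'$. By (\ref{ric}) and (\ref{ode}),
$$\psi'=\frac{\mu P}{r^2},\qquad P'=w^2\Big(2p-\frac{mh}2\Big)+\frac{m\beta}4r^2h(1-h^2).$$
We have $\psi\leq-w'$, $w'(0+)=0$ and $w'\in L^2(0,\infty)$. So if $\psi\geq0$ somewhere, then $\psi$ has a local maximum at which $p\geq mh$. At that point $P=0$ and $P'>0$, so $\psi''>0$. This is a contradiction, and therefore $p<mh$.

Let $x=rp$ and $y=1-w^2$. By the first part and (\ref{ric}) we have $r^2p'<y$. At a zero of $rp'-p$ we have $x=r^2p'<y$. Differentiating (\ref{ric}) and using $h'\geq0$ we get at such a point
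$$\tfrac12r^3p''\leq x^2+x(1-y)-y=(1+x)(x-y)<0 .$$
So $rp'-p$ has negative derivative at each of its zeros. If it were positive at some $r_0$, it would then be positive on $(0,r_0]$, and $p/r$ would be increasing there. This would give
$$r_0^2p'(r_0)<y(r_0)=2\int_0^{r_0}pw^2\,dr\leq r_0\,p(r_0),$$
a contradiction.
\end{proof}

We define
$$s=\frac{p}{mh},\qquad \kappa=1-s^2,\qquad \ell=\frac{h'}{h}-\frac{s^2p'}{4p}.$$
The two lemmas and (\ref{ric}) give
\begin{equation}\label{s}
0<s<1,\qquad s'\leq\frac sr,\qquad (sh)'+m\kappa h^2=\frac{1-w^2}{mr^2}.
\end{equation}
We also have
\begin{equation}\label{ell}
|\ell|\leq C/r\ \text{ on } (0,1],\qquad \kappa,\,\ell\in L^2((1,\infty),dr).
\end{equation}
The first statement follows from $0\leq rh'\leq h/2$ and $-m^2h^2\leq p'\leq p/r$. For the second, the identity in (\ref{s}) shows that $\kappa$ is integrable on $(1,\infty)$, because $sh$ is bounded and $h\geq h(1)$ there. Since $0<\kappa<1$, it is in $L^2$. By the same identity $p'=m(sh)'$ is in $L^2$, and $h'\in L^2$ because $I<\infty$.

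\section{Minimality of the Cho--Maison monopole}

For a locally Lipschitz function $\rho\geq0$ we denote by $\rho'$ the radial derivative, and we set
$$Y(\rho)=(s\rho)'+m\kappa\rho^2,$$
$$\cL(\rho)=\rho'^2+\frac{\beta}{8}(\rho^2-1)^2+\frac{\kappa\rho^2}{2r^2}-\frac14Y(\rho)^2-\frac{g'^2\kappa^2}{8}(\rho^2-h^2)^2 .$$
Note that $\cL$ contains no derivatives along the spheres.

Let $(D,\Phi)$ be a configuration of charge $2$, and let $\rho=|\Phi|$ and $\widetilde B=B-\nu/r^2$. On the set $\{\rho=0\}$ we let $F=0$ and $K=G$, and we give the value $0$ to $\rho N$, $\rho z$, $\rho D\sigma$ and $\rho DN$. The field $\rho N=2\Phi\Phi^*/|\Phi|-|\Phi|\,{\rm Id}$ is locally Lipschitz, and so is $\rho F=-\langle G,\rho N\rangle$. The derivatives of $\Phi$, $\rho$ and $\rho N$ vanish almost everywhere on $\{\rho=0\}$, so (\ref{split}) holds almost everywhere in $X$. Define
$$f(r)=\int_{S_r}\rho F_\nu$$
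and the non-negative function
\begin{align*}
\cS={}&\kappa|D_1\Phi+iD_2\Phi|^2+\kappa\rho^2|D_\nu\sigma|^2+s^2\rho^2|z|^2+\frac34s^2|\nabla_T\rho|^2\\
&+\frac1{4m^2}\big|K+ms\rho\,DN\big|^2+\frac1{4m^2}\big|F-mY(\rho)\nu-ms\nabla_T\rho\big|^2\\
&+\frac1{2g'^2}\Big|\widetilde B+\frac{g'^2\kappa}2(\rho^2-h^2)\nu\Big|^2 .
\end{align*}

\begin{Lemma}\label{reduce}
For $0<a<b$,
$$E_{[a,b]}(D,\Phi)=\int_{a<r<b}\big(\cL(\rho)+\cS\big)+\frac1{2m}\Big[s f\Big]_a^b .$$
For the Cho--Maison monopole $\cS=0$.
\end{Lemma}

\begin{proof}
The flux of $\widetilde B$ through each $S_r$ is zero, and $2g^2=4m^2$. So $E_{[a,b]}$ is the integral over the shell of
$$\frac{|\widetilde B|^2}{2g'^2}+\frac{|F|^2+|K|^2}{4m^2}+\kappa|D\Phi|^2+s^2|D\Phi|^2+\frac\beta8(\rho^2-1)^2 .$$
By Lemma \ref{BK} and (\ref{curv}), and again because $\widetilde B$ has zero flux, the integral of $\kappa|D\Phi|^2$ over $S_r$ is equal to that of
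\begin{equation}\label{one}
\kappa\Big(\rho'^2+\rho^2|D_\nu\sigma|^2+|D_1\Phi+iD_2\Phi|^2+\frac{\rho^2}{2r^2}+\frac{\rho^2-h^2}2\widetilde B_\nu-\frac{\rho^2}2F_\nu\Big).
\end{equation}
The Bianchi identity says that the covariant divergence of $G$ vanishes. Therefore, almost everywhere,
$$\dive(\rho F)=-\langle G,D(\rho N)\rangle=F\cdot\nabla\rho-\langle K,\rho\,DN\rangle .$$
Together with (\ref{split}) this gives
\begin{align}\label{two}
\frac{|K|^2}{4m^2}+s^2|D\Phi|^2={}&s^2|\nabla\rho|^2+s^2\rho^2|z|^2+\frac1{4m^2}\big|K+ms\rho\,DN\big|^2\\
&+\frac1{2m}\Big(\dive(s\rho F)-F\cdot\nabla(s\rho)\Big).\nonumber
\end{align}
We substitute (\ref{one}) and (\ref{two}). The divergence gives the boundary term. The other terms which contain $F$ or $\widetilde B$ are
$$\frac{|F|^2}{4m^2}-\frac1{2m}F\cdot\big(Y(\rho)\nu+s\nabla_T\rho\big)+\frac{|\widetilde B|^2}{2g'^2}+\frac\kappa2(\rho^2-h^2)\widetilde B_\nu .$$
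They are equal to the last two terms of $\cS$ minus
$$\frac14Y(\rho)^2+\frac14s^2|\nabla_T\rho|^2+\frac{g'^2\kappa^2}8(\rho^2-h^2)^2 .$$
Since $\kappa+s^2=1$, the formula follows. The last statement follows from (\ref{cm1}), (\ref{cm2}) and the identity in (\ref{s}).
\end{proof}

We are left with a problem on each ray. We treat it by dividing by the positive solution $h$. This is Jacobi's classical substitution, in the nonlinear form used for Ginzburg--Landau energies by Lassoued and Mironescu \cite{LM}. Let
$$\Theta=\ell\,(\rho^2-h^2)-\frac{ms\kappa}6(\rho^3-h^3)-\frac3{8r}(\rho-h)^2 .$$

\begin{Lemma}\label{radial}
For every locally Lipschitz function $\rho\geq0$ on $(0,\infty)$ we have, almost everywhere,
$$\cL(\rho)-\cL(h)\geq\frac{(\rho-h)^2}{14r^2}+\frac{\beta-1}8(\rho^2-h^2)^2+\frac{(r^2\Theta)'}{r^2}.$$
\end{Lemma}

\begin{proof}
First we check that $h$ is a critical point of $\int\cL(\rho)\,r^2dr$. By (\ref{s}) we have $r^2Y(h)=(1-w^2)/m$, and so $(r^2Y(h))'=2shw^2$. The Euler--Lagrange expression at $h$ is
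$$-2(r^2h')'+\frac\beta2r^2(h^2-1)h+\kappa h+\frac s2\,(r^2Y(h))'-m\kappa h\,r^2Y(h).$$
By (\ref{ode}) it is equal to $-w^2h+\kappa h+s^2w^2h-\kappa(1-w^2)h=0$.

Now write $\rho=hu$, $q=sh$ and $M=m\kappa h^2=m(h^2-q^2)$. Then $Y(\rho)=qu'+q'u+Mu^2$ and
$$\cL(\rho)=\Big(1-\frac{s^2}4\Big)h^2u'^2+\ell h^2(u^2)'-\frac{qM}6(u^3)'+c_0+c_2u^2-\frac{q'M}2u^3+a_4u^4 .$$
Here $c_0$ and $c_2$ are functions of $r$ which do not depend on $u$, and
$$a_4=\frac{h^4}8\big(\beta-2m^2\kappa^2-g'^2\kappa^2\big)=\frac{h^4}8(\beta-\kappa^2).$$
Let $\Theta_0=\ell h^2(u^2-1)-\frac16qM(u^3-1)$, which is the sum of the first two terms of $\Theta$. We obtain
$$\cL(\rho)-\cL(h)=\Big(1-\frac{s^2}4\Big)h^2u'^2+\sum_{j=2}^4a_j(u^j-1)+\frac{(r^2\Theta_0)'}{r^2},$$
for some function $a_2(r)$ and with
$$a_3=-\frac{q'M}2+\frac{(r^2qM)'}{6r^2}=\frac{mh^3}3\Big(\frac{\kappa s}r-s'\Big).$$
Since $u=1$ is a critical point, $2a_2+3a_3+4a_4=0$. Hence
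$$\sum_{j=2}^4a_j(u^j-1)=(u-1)^2\Big(a_3\big(u+\tfrac12\big)+a_4(u+1)^2\Big).$$
By (\ref{s}) we have $a_3\geq-mh^3s^3/(3r)\geq-mh^3s/(3r)$ and $\beta-\kappa^2\geq\beta-1+s^2$. Let $\eta=\rho-h$ and $t=s(\rho+h)$. Then the sum is at least
$$\eta^2\Big(\frac{t^2}8-\frac{mt}{3r}\Big)+\frac{\beta-1}8(\rho^2-h^2)^2\geq-\frac{g^2\eta^2}{9r^2}+\frac{\beta-1}8(\rho^2-h^2)^2 .$$
For the derivative term we use $1-s^2/4\geq3/4$ and the Hardy identity
$$r^2h^2u'^2=h^2\Big(ru'+\frac{u-1}2\Big)^2+\Big(\frac14+\frac{rh'}h\Big)\eta^2-\frac12(r\eta^2)' .$$
Since $h'\geq0$, that term is at least $\frac3{16}\eta^2/r^2-\frac38(r\eta^2)'/r^2$. The lemma follows because $\frac3{16}-\frac19>\frac1{14}$.
\end{proof}

It remains to dispose of the boundary terms. Let $f_0$ be the function $f$ of the Cho--Maison monopole, and let
$$\Gamma(r)=\frac s{2m}(f-f_0)+\int_{S_r}\Theta .$$

\begin{Lemma}\label{bdry}
If $E(D,\Phi)<\infty$ then $\int_0^\infty|\Gamma(r)|\,dr/r<\infty$.
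\end{Lemma}

\begin{proof}
Both $\rho$ and $h$ satisfy (\ref{spaces}). So $\eta=\rho-h$ is in $L^2\cap L^4$, and $\eta/r$ and $\rho^2-h^2$ are in $L^2$. On $\{r\leq1\}$ we have by (\ref{ell})
$$|\Theta|/r\leq C\big((1+\rho)^2/r^2+(1+\rho)^4\big),$$
which is integrable. On $\{r\geq1\}$ we have
$$\frac{|\Theta|}r\leq\frac{|\ell|}r\,|\rho^2-h^2|+C\,\frac\kappa r\big(|\eta|+|\eta|^3\big)+\frac{\eta^2}{r^2}.$$
This is integrable too, since $\ell/r$ and $\kappa/r$ are in $L^2(\{r\geq1\})$ by (\ref{ell}), and $\kappa/r\leq1$.

Next, $\int_0^1|f|\,dr/r\leq\int_{r<1}|G|\,\rho/r<\infty$. For $r\geq1$ we use that the flux of $B$ is $4\pi$ to write
$$f(r)-4\pi=\int_{S_r}\Big((\rho-\rho^2)F_\nu+\rho^2(F_\nu-B_\nu)+(\rho^2-1)B_\nu\Big).$$
By (\ref{eigen}), (\ref{curv}) and $|\rho-\rho^2|\leq|\rho^2-1|$ we get
$$|f(r)-4\pi|\leq\int_{S_r}\Big(|\rho^2-1|\,(|G|+|B|)+2|D\Phi|^2\Big),$$
which is integrable on $(1,\infty)$. The same estimates apply to $f_0$, and $0<s<1$.
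\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We can assume that $E(D,\Phi)<\infty$. Apply Lemma \ref{reduce} to $(D,\Phi)$ and to the Cho--Maison monopole $(D_0,\Phi_0)$, subtract, and use Lemma \ref{radial} on each ray. We obtain
\begin{multline*}
E_{[a,b]}(D,\Phi)-E_{[a,b]}(D_0,\Phi_0)\\
\geq\int_{a<r<b}\Big(\cS+\frac{(\rho-h)^2}{14r^2}+\frac{\beta-1}8(\rho^2-h^2)^2\Big)+\Gamma(b)-\Gamma(a).
\end{multline*}
By Lemma \ref{bdry} there are sequences $a_k\to0$ and $b_k\to\infty$ along which $\Gamma\to0$. The integrand is non-negative, so in the limit we get (\ref{deficit}) with the additional term $\int_X\cS$ on the right.

Suppose now that $E(D,\Phi)=I(w,h)$. Then $\rho=h>0$ and $\cS=0$. Since $s$ and $\kappa$ are positive, this means that (\ref{cm1}) and (\ref{cm2}) hold for $(D,\Phi)$. In particular $\alpha=\rho^2z=0$, and (\ref{bk}) and (\ref{curv}) give
$$|\omega|^2=\tfrac12(B_\nu-F_\nu)=\frac{w^2}{2r^2}.$$
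By (\ref{cm1}) the map $(2r/w)\,\omega$ is then a complex linear isometry from $\nu^\perp$, the pull-back of $TS^2$, onto $L$. Together with the section $\sigma$ it defines a gauge transformation, after which $\Phi=\Phi_0$, $z=0$ and $\omega=\frac12w\,d\nu$. So $D$ and $D_0$ can only differ in the connections they induce on $L$, by $i\theta$ for a real $1$-form $\theta$. By (\ref{curv}) and (\ref{cm2}) both connections satisfy $2i*d^{\nabla^L}\omega=-2p\,\omega$. Hence $\theta\wedge\omega=0$. In a local frame of $L$ the real and imaginary parts of $\omega$ are linearly independent, so $\theta=0$ and $D=D_0$. The converse is clear, since $E$ is gauge invariant.
\end{proof}

Finally, two Cho--Maison monopoles are both minimizers by Theorem \ref{main}. So they have the same function $h$ by (\ref{deficit}), and then the same function $w$ by (\ref{ode}). This proves Corollary \ref{cor}.

\begin{thebibliography}{aa}

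\bibitem{AO} J. Ambj\o rn, P. Olesen, {\it On electroweak magnetism}, Nuclear Phys. B {\bf 315} (1989), 606--614.

\bibitem{AB} M. F. Atiyah, R. Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.

\bibitem{Bog} E. B. Bogomolny, {\it The stability of classical solutions}, Sov. J. Nucl. Phys. {\bf 24} (1976), 449--454.

\bibitem{CM} Y. M. Cho, D. Maison, {\it Monopole configuration in Weinberg--Salam model}, Phys. Lett. B {\bf 391} (1997), 360--365.

\bibitem{GV} R. Gervalle, M. S. Volkov, {\it Electroweak monopoles and their stability}, Nuclear Phys. B {\bf 984} (2022), 115937; arXiv:2203.16590.

\bibitem{GV2} R. Gervalle, M. S. Volkov, {\it Electroweak multi-monopoles}, Nuclear Phys. B {\bf 987} (2023), 116112.

\bibitem{LM} L. Lassoued, P. Mironescu, {\it Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. {\bf 77} (1999), 1--26.

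\bibitem{MS} N. E. Mavromatos, S. Sarkar, {\it On the stability of Born--Infeld-regularised electroweak monopoles}, arXiv:2602.01921.

\bibitem{PR} J. Petean, J. M. Ruiz, {\it Stable solutions of the Yamabe equation on non-compact manifolds}, arXiv:1502.01092.

\bibitem{Uhl} K. Uhlenbeck, {\it Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. {\bf 83} (1982), 31--42.

\bibitem{Weh} K. Wehrheim, {\it Uhlenbeck compactness}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2004.

\bibitem{Yang} Y. Yang, {\it Solitons in field theory and nonlinear analysis}, Springer Monographs in Mathematics, Springer-Verlag, New York, 2001.

\end{thebibliography}

\end{document}
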